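# Stable two-dimensional solitons with arbitrarily high hidden vorticity in bimodal cubic-quintic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bright hidden-vorticity (HV) solitons, whose two components carry opposite charges $(m,-m)$, may be spectrally stable in a uniform cubic-quintic medium for every $m$. Stable solitons of this type were previously known from numerical data for $m\le3$. The result holds for any $m$ if the cubic cross-phase-modulation coefficient $\alpha$ is small, and also for $1\le\alpha<3$ if $m=1$. Solitons of large power $P$ are stable in a strip of values of the quintic coefficient $\beta$, whose width has the exact order $1/\ln P$. In a medium with $\beta$ slightly above a critical value, the stability window therefore extends exponentially close to the cutoff. Dark HV vortices, which had been inferred to be always unstable, are shown to be stable for all $m$ whenever $\alpha\ge\max(0,3\beta)$. For $\alpha=\beta=1$, the numerically observed loss of stability near the cutoff is proved for all $m$.

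## I. Introduction

Ring-shaped beams with a phase dislocation on the axis are basic self-trapped states of nonlinear optics. In self-focusing media they usually break into fragments. The breakup can be suppressed by the cubic-quintic (CQ) nonlinearity, as was first seen in simulations [1]. Pego and Warchall [2] computed stable scalar rings with charges $m\le5$ near the cutoff of the wave number, and described such a ring as a dark vortex enclosed by a circular front.

In a two-component beam the charges may be opposite, so that the net angular momentum vanishes. Desyatnikov *et al.* [3] found numerically that these hidden-vorticity (HV) solitons may be stable in the CQ medium. Their stability windows for $m=1,2,3$ occupy $9.5\%$, $1.7\%$ and $0.57\%$ of the existence interval. The windows end short of the cutoff, from which it was inferred that dark HV vortices are never stable.

Later computations produced stable HV states with $m=1$ in saturable media [4] and in two-dimensional quantum droplets, where all HV states with $m\ge2$ were found to be unstable [5]. Trapped counter-rotating vortices were studied in Refs. [6,7], and the block structure of the linearized problem in Ref. [8]. We are not aware of a stability proof for any bright HV soliton in a uniform medium, or of a stable example there with $m>3$.

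In this work we prove that stable HV solitons exist for every $m$, and that they occur arbitrarily close to the cutoff. We also show that the dark HV vortices do have a stability domain.

The decomposition of the energy into azimuthal harmonics, and the ground-state identity for the translational harmonic, are taken from Ginzburg–Landau theory [9,10]. The influence of the coupling on the energy of a two-component vortex core was studied in Ref. [11]. The eigenvalue counts follow the ideas of Refs. [12,13], and are proved below in the form needed.

The model is that of Ref. [3]:

$$
i\partial_zE_{1,2}+\Delta E_{1,2}+(|E_{1,2}|^2+\alpha|E_{2,1}|^2)E_{1,2}-(|E_{1,2}|^4+2\beta|E_1|^2|E_2|^2+\beta|E_{2,1}|^4)E_{1,2}=0. \tag{1}
$$

Here $\alpha\ge0$ and $\beta>-1/3$ are the cubic and quintic cross-phase-modulation coefficients. The value $\alpha=2$ corresponds to circular polarizations or to two carrier wavelengths. The computations of Ref. [3] were made at $\alpha=\beta=1$.

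## II. Stationary solutions and stability analysis

### A. The soliton family

The HV solutions are

$$
E_{1,2}=\sqrt{\frac{3(1+\alpha)}{4(1+3\beta)}}\;f(\sqrt{k_c}\,r)\,e^{ikz\pm im\varphi},\qquad k_c=\frac{3(1+\alpha)^2}{16(1+3\beta)},\qquad k=k_c(1-\delta), \tag{2}
$$

where $k_c$ is the cutoff. From now on $r$ and $z$ are measured in units of $k_c^{-1/2}$ and $k_c^{-1}$. Put $n=f^2$, $V=n(1-n)^2$ and $G=dV/dn=(1-n)(1-3n)$. The profile obeys an equation free of $\alpha$ and $\beta$:

$$
f''+f'/r-m^2f/r^2=(G-\delta)f. \tag{3}
$$

The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the measure $r\,dr$. Positive constants $c$ and $C$ depend only on $m$ and $\alpha$, and may change from line to line.

A *dark profile* is a solution with $\delta=0$, $f(0)=0$, $f'>0$ and $f(\infty)=1$. A *bright soliton* is a positive minimizer of

$$\mathcal E=\int(f'^2+m^2n/r^2+V)\,r\,dr$$

at fixed reduced power $P=\|f\|^2$, with Lagrange multiplier $\delta$.

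Bright solitons exist for large $P$. Indeed, a flat-top trial function gives $\mathcal E\le C\sqrt P$. Hence $\mathcal E-\|f\|^2$ has a negative infimum on $\|f\|^2\le P$, which is attained because radial $H^1$ embeds compactly in $L^4$. Dilation shows that the constraint is saturated and that $\delta P=\int Vr\,dr$. In particular, $0<\delta\le CP^{-1/2}$.

### B. The linearized problem

Replace $f$ by $f+X_j+iY_j$ in the $j$th component, and set

$$(X_1+X_2,\;Y_1-Y_2,\;X_1-X_2,\;Y_1+Y_2)=(A_+,\,iB_+,\,-A_-,\,-iB_-)\,e^{is\varphi-i\omega z}.$$

It suffices to take $s\ge0$. For $u=(A_+,B_+)$ and $v=(A_-,B_-)$, the linearization of Eq. (1) reads

$$
H_s^+u=\omega Sv,\qquad H_s^-v=\omega Su,\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix}, \tag{4}
$$

$$
H_s^+=\begin{pmatrix}L+s^2/r^2&-2ms/r^2\\-2ms/r^2&L_0+s^2/r^2\end{pmatrix},\qquad H_s^-=H_s^++\begin{pmatrix}\chi&0\\0&0\end{pmatrix}. \tag{5}
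$$

Here $L_0=-\partial_r^2-r^{-1}\partial_r+m^2/r^2+G-\delta$. The operator $L$ is obtained from it by replacing $G$ with $W=1-12n+15n^2$. The couplings enter only through

$$
\chi=16n\left(\frac{\alpha}{1+\alpha}-\frac{3\beta}{1+3\beta}\,n\right), \tag{6}
$$

which decreases with $\beta$.

We write $Q_s^\pm$ for the quadratic forms of $H_s^\pm$. In the variables $A\pm B$ the centrifugal terms are $(m\mp s)^2/r^2$, so *both forms increase with $s$ for $s\ge m$*. Also, $L_0\ge0$ because $L_0f=0$, and $L\ge0$ on $f^\perp$ for a bright soliton. Translations and Galilean boosts give

$$
H_1^+T=0,\qquad H_1^-(0,rf)=-2ST,\qquad T=(f',\,mf/r), \tag{7}
$$

and in particular

$$
(L+r^{-2})f'=2m^2f/r^3. \tag{8}
$$

A solution is called *stable* if Eq. (4) has no square-integrable solution with $\operatorname{Im}\omega\ne0$, for any $s$. For bright solitons the essential spectrum is real, so this is spectral stability.

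Equation (4) gives $Q_s^+(u)+Q_s^-(v)=2\omega\operatorname{Re}\langle Su,v\rangle$. The left side must therefore vanish if $\omega$ is not real. Hence *a harmonic with $H_s^\pm\ge0$ is stable*.

For $s=0$ it is enough to have $L+\chi\ge0$, and $L\ge0$ on $f^\perp$. Indeed, $\omega A_+=L_0B_-$ is orthogonal to $f$. Vanishing of the energy then forces $L_0B_\pm=0$, so that $A_\pm=0$ and $B_\pm=0$.

### C. Results

**Theorem 1.** *For every $m\ge1$ there is $\alpha_m>0$ with the following property. Let $0<\alpha<\alpha_m$, or let $m=1$ and $1\le\alpha<3$. Then there is a number $\beta_m(\alpha)\ge\alpha/3$ such that every bright HV soliton of sufficiently large power has a threshold $\beta_c$, with $|\beta_c-\beta_m|\le CP^{-1/6}$, and is*

*(a) stable if $0<\beta-\beta_c\le c/\ln P$;*

*(b) unstable if $\beta<\beta_c$, or if $C/\ln P\le\beta-\beta_c\le c$.*

Consequently, in a fixed medium with $\beta=\beta_m+\kappa$ and small $\kappa>0$, the solitons are stable in the whole window

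$$
C\kappa^{-6}\le P\le e^{c/\kappa}, \tag{9}
$$

and unstable for $P\ge e^{C/\kappa}$. At the upper end of the window, $1-k/k_c$ is exponentially small in $1/\kappa$.

**Theorem 2.** *For every $m$, the dark HV vortex is stable if $\alpha\ge\max(0,3\beta)$. For $\alpha$ as in Theorem 1, it is stable for all $\beta\le\beta_m$.*

**Theorem 3.** *For $\alpha=\beta=1$ and every $m$, the bright HV solitons of sufficiently large power are unstable against a mode with $s=1$.*

### D. Core and edge of a broad soliton

**Lemma 1.** *For large $P$, the profile has a single maximum. Let $\rho$ be the point beyond it where $n=1/2$. Then $\rho\asymp P^{1/2}$ and $\delta\asymp1/\rho$.*

*As $P\to\infty$, $f$ converges locally to a dark profile $f_d$, and $n(\rho+x)$ converges locally to $n_e=(1+e^{2x})^{-1}$. For large $R$, $n$ is uniformly close to $1$ on $[R,\rho-R]$. Moreover, $f'/f\le-c$ for $r\ge\rho$, and*

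$$|f'|\le C(r^{-3}+e^{-|r-\rho|/2})\quad\text{for } r\ge1.$$

*Proof.* By Eq. (8), the restriction of $f'$ to any component of $\{f'<0\}$ is a negative direction of $L$. Since $L$ has at most one negative eigenvalue, this set is a half-line $(r_M,\infty)$. At $r_M$ we have $G\le\delta$, so $n\le1+\delta$. The identity $\delta P=\int Vr\,dr$ gives $\max n\to1$ and $\int_\rho^\infty nr\,dr\le4\delta P$. Hence $\rho\to\infty$.

Let $r_1$ be the first point where $n=1/4$. On $(0,r_1)$ we have $G>\delta$, so $rf'\ge mf$ there. Multiplying Eq. (3) by $f'$ and integrating gives $\int_0^\infty(f'^2-m^2n/r^2)\,dr/r=0$. Therefore

$$\int_{r_1}^\infty f'^2\,dr/r\le m^2/r_1^2 .$$

If $r_1\to\infty$, then $f(r_1+x)$ tends along a subsequence to a nonconstant solution of $f''=Gf$. The left side is then at least $c/r_1$, a contradiction. So $r_1$ is bounded, and subsequences of $f$ have nonzero local limits.

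A limit cannot attain the maximum $1$ at a finite point, because there $f''=m^2/r^2>0$. Thus $r_M\to\infty$ and the limit is nondecreasing; it is strictly increasing by Eq. (8). Its value $n(\infty)$ is a zero of $G$. The value $1/3$ would give $rf'\ge mf$ everywhere, which is impossible for a bounded function. So the limit is a dark profile, which is unique by Lemma 3 below.

A limit of $f(\rho+x)$ solves $f''=Gf$ and decreases from $n=1/2$. It must tend to $0$, since $n=1/3$ is a center, so it is the front $n_e$. The statement about $[R,\rho-R]$ follows because there is a single maximum, and the orders of $\rho$ and $\delta$ follow from it.

The bound on $f'/f$ holds on $[\rho,\rho+R]$ by convergence. Beyond that interval $G-\delta\ge1/2$, and the Riccati equation shows that $f'/f>-1/2$ would later make $f'$ positive. The bound on $f'$ follows by comparison in Eq. (8), since $W-\delta\ge1/2$ outside the core and the edge. ∎

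For $w=(A,B)$ define

$$
\|w\|_*^2=\sum_\pm\big\|(A\pm B)e^{i(m\mp s)\varphi}\big\|^2_{H^1(r<1)}+\int_1^\infty\!\big[A'^2+A^2+n\,(B/f)'^{\,2}+B^2/r^2\big]r\,dr. \tag{10}
$$

Dark forms are considered on the space with this norm, in which $C_c^\infty(0,\infty)$ is dense.

Let $Q$ be one of the forms $Q_s^\pm$, with $s$ fixed and with $B=0$ if $s=0$. Let $U(n)=W$ or $W+\chi$ be its amplitude potential. Its *edge form* is $\int[A_x^2+U(n_e)A^2]\,dx$. Put

$$\ell_0(w)=\int_1^2A\,dr,\qquad \ell_1(w)=\int_{\rho-1}^{\rho+1}A\,dr.$$

**Lemma 2.** *Suppose that $U(1)>0$ and that the dark form and the edge form are nonnegative. Then $Q(w)\ge c\|w\|_*^2$, both for the dark vortex and uniformly for large $P$, provided that:*

- *$\ell_0(w)=0$, if the dark form has a null vector;*
- *$\ell_1(w)=0$, if the edge form has a null vector (bright case only).*

*Proof.* Replacing $(A,B)$ by $(|A|,|B|)$ does not increase the forms. By the strong maximum principle, a null vector is therefore unique up to a factor and has positive components. So the constraints exclude the null vectors.

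The part of $\langle L_0B,B\rangle$ coming from $r>1$ equals $\int_1^\infty n(B/f)'^2r\,dr-(f'/f)B^2|_{r=1}$. Choose $R$ so large that $U-\delta\ge c$ wherever $r>R$ and $|r-\rho|>R$, and so that the term $4msAB/r^2$ is absorbed there. Then $Q=\tilde Q-J$, where

$$J=M\int_0^R(A^2+B^2)r\,dr+M\int_{|r-\rho|<R}A^2r\,dr+(f'/f)B^2|_{r=1}.$$

For large $M$, the form $\tilde Q$ has a pointwise nonnegative density and $\tilde Q\ge c\|w\|_*^2$.

Suppose that $P_j\to\infty$, $\|w_j\|_*=1$ and $\limsup Q(w_j)\le0$. Take local weak limits of $w_j$ and of $\sqrt\rho\,A_j(\rho+x)$. Along this sequence $J$ converges and $\tilde Q$ is lower semicontinuous. Hence the dark form of the first limit plus the edge form of the second is at most zero. Both limits are null vectors, so they vanish by the constraints. Then $J(w_j)\to0$ and $\liminf Q(w_j)\ge c$, a contradiction. The dark case is the same, without the edge. ∎

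## III. Stability of the dark vortices

In this section $f$ is a dark profile. Since $W(1)>0$, comparison in Eqs. (3) and (8) gives $f',f''=O(r^{-3})$ and $1-n=m^2/(2r^2)+O(r^{-3})$.

### A. Inequalities for the profile

Put

$$p=rf'/f,\qquad q=r(1-n),\qquad t=p-q+\tfrac14,\qquad r_m=2m^2-\tfrac18 .$$

Then $rn'=2np$, and Eq. (3) becomes

$$
rt'=t\left[(4n-2)r-t+\tfrac12\right]-\tfrac12(r-r_m). \tag{11}
$$

Multiplying Eq. (3) by $r^2f'$ gives the first of the following identities. The second follows by differentiating $\Pi/r$.

$$
\Pi(r)\equiv2\int_0^rVr\,dr=n(m^2+q^2-p^2),\qquad \frac{\Pi}{r}=n-\frac{n^2}{2}-\int_0^r\big[m^2-(p-q)^2\big]\frac{n\,dr}{r^2}. \tag{12}
$$

**Lemma 3.** *(i) $t>0$ and $\Pi\le rn(1-n/2)$.*

*(ii) The dark profile is unique.*

*(iii) The mean intensity of the core, $\bar n=\int nn'^2r\,dr\big/\int n'^2r\,dr$, exceeds $1/2$.*

*Proof.* (i) The function $t$ is positive near $0$ and near $\infty$, and $2rt'=r_m-r$ at its zeros. The first zero would lie at $r\ge r_m$ and the last at $r\le r_m$. A single zero at $r_m$ would have $t'=0$ and $t''<0$, which is impossible. Hence $t>0$. Since $\Pi>0$, we also have $p-q<m$. Thus $|p-q|\le m$, and Eq. (12) gives the bound on $\Pi$.

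(ii) For $\mu>0$ let $g=\mu\exp(-2\int_0^rn\,dr)$ and $f_\mu=f/\sqrt{1+g}$. Substitution gives

$$f_\mu''+f_\mu'/r-m^2f_\mu/r^2-G(f_\mu^2)f_\mu=\frac{4nt}{r}\,\frac{g}{1+g}\,f_\mu>0 .$$

Let $\tilde f$ be another dark profile, with $\tilde f^2\ge2/3$ for $r\ge R$. The ratio $f_\mu/\tilde f$ is regular at the origin and tends to $1$ at infinity. Since $G$ increases for $n\ge2/3$, the ratio has no maximum exceeding $1$ in $r>R$. It is therefore at most $1$ everywhere as soon as it is at most $1$ on $[0,R]$, which holds for large $\mu$.

As $\mu$ decreases, the strong maximum principle forbids the ratio to touch $1$. At the origin this principle is applied to the radial Laplacian in dimension $2m+2$. Hence $f\le\tilde f$, and by symmetry $f=\tilde f$.

(iii) Let $F=(t-\tfrac12)^2+2rnt-\tfrac12(r-r_m)$. Equation (11) reads $rt'=F-2tp+t-\tfrac14$, whence

$$
\frac{nF}{r^2}=\Big(\frac{nt}{r}\Big)'+\frac{n}{4r^2}=\frac{n''}{2}+\frac{n'}{4r}+(2n-1)n'. \tag{13}
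$$

Multiplying by $rn'$ and integrating gives $\int(2n-1)n'^2r\,dr=\int nn'F\,dr/r$. It therefore suffices to prove $F>0$. This is clear for $r\le r_m$.

At a zero of $F$, write $e=p-q>-1/4$. Then

$$F'=4ne-(1-n)\left(\tfrac14+4e^2\right)-(1-2t)^2e/r .$$

Using $\tfrac14+4e^2\ge2|e|$ and $r>r_m$, we find $F'<0$ if $e\le0$, and also if $e>0$ and $n<1/3$.

The remaining case, $e>0$ and $n\ge1/3$, cannot occur. In that case $F=0$ would imply $q>r_m\ge15m^2/8$, and we claim that then $p\ge1$ on $(0,r]$. Where $n\le1/3$, we have $p\ge m$. Where $n\ge1/3$ and $q\ge5/4$, we have $p>1$ and $q'=1-n-2np<0$. So $q$ only increases as one moves inward to $n=1/3$, and the claim follows.

Thus $n/r^2$ is nondecreasing on $(0,r]$, and the second identity (12) yields

$$\Pi/n\ge r(1-n/2)-m^2\ge\tfrac54q-m^2>m^2 .$$

This contradicts the first identity (12), because $p>q$.

So $F$ can cross zero only downward. If it does, then $F<0$ for all large $r$. Integrating Eq. (13) from $r$ to $\infty$ then gives $t>1/4$, and $F<0$ gives $q>r_m$. This contradicts $q\to0$. ∎

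### B. The forms $Q_s^+$

**Lemma 4.** *For the dark vortex, $Q_1^+\ge0$ with null vector $T$, and $Q_s^+>0$ for all $s\ge2$.*

*Proof.* Take compactly supported $A=f'\xi$ and $B=mf\eta/r$. Put $\sigma=s-1$ and $N=m^2n'/r^2$. Equation (3) gives $dV/dr=(f'^2)'+2f'^2/r-N$. Using this, Eq. (7) and integration by parts, we obtain

$$
Q_s^+=\int\Big[rf'^2\Big(\xi'+\frac{\sigma\xi}{r}\Big)^2+\frac{m^2n}{r}\Big(\eta'+\frac{\sigma\eta}{r}\Big)^2+sN(\xi-\eta)^2+\sigma\frac{dV}{dr}\xi^2\Big]dr. \tag{14}
$$

This proves the claim for $s=1$. By monotonicity in $s$, it remains to treat $2\le s\le m$.

Let $\gamma=q/p$, so that $\gamma^2=V/f'^2$ and $\gamma(0)=0$. Let $r_*$ be the first point where $\gamma=\sqrt2$. It exists because $\gamma\to\infty$. An asterisk denotes values at $r_*$.

*The terms in $\xi$.* Put $Y=V$ for $r<r_*$ and $Y=f'^2$ for $r>r_*$. Split $V=Y+(V-Y)$, integrate the part with $Y$ by parts, and complete the square. The first and last terms of Eq. (14) are then at least

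$$\int\Big[\sigma(V-Y)'+\frac{\sigma^2}{r}\Big(2Y-\frac{Y^2}{f'^2}\Big)\Big]\xi^2dr .$$

The jump of $V-Y$ at $r_*$ is positive and may be dropped. For $r>r_*$ the bracket is at least $-\sigma N$. For $r<r_*$ it equals $\Gamma N$, where

$$\Gamma=\frac{\sigma^2y}{2m^2},\qquad y=q\gamma(2-\gamma^2)>0 .$$

*The term in $\eta$.* Let $g$ be a Lipschitz function with $0\le\sigma g\le n$, and put $h=s\sigma m^2g/r^2$. The second term of Eq. (14) is at least

$$\int\Big[-h'+\frac{2\sigma h}{r}-\frac{rh^2}{m^2n}\Big]\eta^2dr\ \ge\ -s\sigma\int N\,\frac{dg}{dn}\,\eta^2dr .$$

For $r>r_*$ take $g=1-n$. The total integrand there is at least $N(\xi-s\eta)^2$.

For $r<r_*$ take $g(0)=0$ and $dg/dn=\vartheta\Gamma/[\sigma(s+\Gamma)]$. Since $\Gamma\xi^2+s(\xi-\eta)^2\ge s\Gamma\eta^2/(s+\Gamma)$, the total integrand there is at least $(1-\vartheta)Ns\Gamma\eta^2/(s+\Gamma)$.

We can make $g$ continuous with some $\vartheta<1$, and then $\sigma g\le n$ holds everywhere, provided that

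$$
\int_0^{n_*}\frac{\sigma y\,dn}{2m^2s+\sigma^2y}>1-n_*. \tag{15}
$$

*Proof of Eq. (15).* The inequality $t>0$ means $q(\gamma-1)<\gamma/4$. It gives $q_*<6/7$, and $q\gamma(\gamma^2-1)<1.21$ on $(0,r_*)$. Also, $y\le1.09\,r_*$. Since $q\gamma\,dn=2Vr\,dr$,

$$\int_0^{n_*}y\,dn\ge\Pi_*-1.21n_*=n_*(m^2-1.21+q_*^2/2).$$

Thus Eq. (15) follows from

$$\frac{m^2-1.21+q_*^2/2}{q_*}\,(r_*-q_*)>\frac{2m^2s}{\sigma}+1.09\,\sigma r_* .$$

Lemma 3(i) gives $r_*\ge2m^2+q_*^2-q_*\ge2m^2-1/4$. For $m\ge2$, the fraction on the left decreases with $q_*$ and is at least $0.92m^2$, while $r_*-q_*\ge8r_*/9$. So the left side exceeds $0.817m^2r_*$. The right side is at most $[2.07+1.09(m-1)]r_*$, which is smaller for every $m\ge2$.

By density, $Q_s^+\ge0$ and any null vector has $B=0$ on $(0,r_*)$. A null vector solves $H_s^+w=0$, so it vanishes identically. ∎

### C. The critical coupling

Put $a=(1-\alpha)/(1+\alpha)$, $b=(1-\beta)/(1+3\beta)$ and $a_+=\max(a,0)$. Then $W+\chi=G-8an+12bn^2$. With $\Lambda=f'/f-2a_+n$, integration by parts gives

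$$
\langle(L+\chi)A,A\rangle=\int\Big[(A'-\Lambda A)^2+\Big(\frac{8a_+nt}{r}+Z\Big)A^2\Big]r\,dr, \tag{16}
$$

$$Z=8(a_+-a)n+(12b-8a_+-4a_+^2)n^2 .$$

The same identity holds for the edge form, reflected in $x$, with the term containing $t$ omitted.

For $\chi=0$ we have $a=b=1$ and $Z=0$. Hence $L>0$, and the corresponding edge form is nonnegative, with the derivative of the front as its null vector.

For $0<\alpha<3$, the function $Z$ is positive on $0<n\le1$ precisely when $\beta<\hat\beta$, where

$$\hat\beta=\frac{\alpha(2+\alpha)}{3}\quad(\alpha\le1),\qquad \hat\beta=\frac{1+5\alpha}{9-3\alpha}\quad(1\le\alpha<3).$$

In that case $L+\chi$ and its edge form are positive, and $W(1)+\chi(1)=Z(1)+4a_+^2>0$.

Define $\beta_m(\alpha)$ as the supremum of those $\beta$ for which the dark form $Q_1^-$ is nonnegative. Since $\chi\ge0$ at $\beta=\alpha/3$, we have $\beta_m\ge\alpha/3$.

**Lemma 5.** *For $\alpha$ as in Theorem 1, $\beta_m<\hat\beta$. At $\beta=\beta_m$, the dark forms $Q_s^-$ are positive for $s\ge2$, and $Q_1^-\ge0$ has a null vector $\Phi_d$ with positive components.*

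*Proof.* To obtain $\beta_m<\hat\beta$, it is enough to find a negative direction of $Q_1^-$ at $\beta=\hat\beta$.

For $\alpha\le1$ and $\beta=\hat\beta$,

$$Q_1^-(T)=\frac{4\alpha(2+\alpha)}{(1+\alpha)^2}\Big(\frac{1+\alpha}{2+\alpha}-\bar n\Big)\int n'^2r\,dr .$$

This is negative for small $\alpha$, by Lemma 3(iii). Then $\chi=O(\alpha)$ at $\beta_m$. The finitely many forms $Q_s^+$ with $2\le s\le\max(m,2)$ are coercive by Lemmas 2 and 4, so $Q_s^-$ remains positive. Higher $s$ follow by monotonicity.

For $m=1$, $1\le\alpha<3$ and $\beta=\hat\beta$, take $A=B=f\theta(r)$. Then

$$Q_1^-=\int n\big[2\theta'^2+\big(8|a|n(1-n)-2/r^2\big)\theta^2\big]r\,dr .$$

Here $8|a|n(1-n)r^2\to4|a|<2$. The form is therefore negative if $\theta$ is supported far out and varies slowly in $\ln r$. For $m=1$, positivity at $\beta_m$ for $s\ge2$ follows from strict monotonicity in $s$.

If $Q_1^-$ had no null vector at $\beta_m$, Lemma 2 would make it coercive, and $\beta_m$ would not be the supremum. ∎

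*Proof of Theorem 2.* Lemma 4 and Eq. (16) give $H_s^+\ge0$ for all $s$. If $\alpha\ge\max(0,3\beta)$, then $\chi\ge0$, so $H_s^-\ge0$ as well. For $\beta\le\beta_m$, the same conclusion follows from Lemma 5, Eq. (16) and the monotonicity of $\chi$. ∎

## IV. Stable bright solitons close to cutoff

From now on $f$ is a bright soliton of large power. In this section $\alpha$ is as in Theorem 1, and $\beta$ lies in a small fixed neighborhood of $\beta_m$. The bounds supplied by Lemma 2 at $\beta_m$ persist in such a neighborhood.

### A. Harmonics with $s\ne1$

Let $\zeta(r/\rho)$ be a smooth step that rises from $0$ to $1$ on $[\rho/3,2\rho/3]$, and put $\tau=\zeta f'$. Split the translation mode into a shift of the edge, $T^o=(\tau,0)$, and a shift of the core, $T^i=T-T^o$.

The norm (10) gives $|B|\le C\|w\|_*$ on $[1,\rho]$. Multiply $f(B/f)'=B'-Bf'/f$ by $Br$, integrate over $r>\rho$, and use $f'/f\le-c$. This gives $\int_\rho^\infty B^2r\,dr\le C\rho\|w\|_*^2$. Hence

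$$
\|B\|+\int|\tau B|\,r\,dr\le C\rho\|w\|_*. \tag{17}
$$

Where $\zeta'\neq0$ we have $f'=O(\rho^{-3})$. For bounded $s$, Eqs. (8) and (17) therefore give

$$
Q_s^+(T^o)=(s^2-1)\int\tau^2\frac{dr}{r}+O(\rho^{-2}),\qquad |Q_s^+(T^o,w)|\le\frac{C}{\rho}\|w\|_*, \tag{18}
$$

where $\int\tau^2dr/r\asymp1/\rho$.

For $2\le s\le\max(m,2)$, write $w=yT^o+w^\perp$ with $\ell_1(w^\perp)=0$. By Lemmas 2 and 4,

$$Q_s^+(w)\ge cy^2/\rho-C|y|\,\|w^\perp\|_*/\rho+c\|w^\perp\|_*^2,$$

which is positive definite. For these $s$, Lemmas 2 and 5 give $Q_s^->0$. Lemma 2 and Eq. (16) give $L+\chi\ge c$. Together with monotonicity in $s$, this shows that all harmonics with $s\ne1$ are stable.

### B. The threshold and the core mode

Let $\beta_c$ be the supremum of those $\beta$ for which the bright form $Q_1^-$ is nonnegative. For fixed $\beta$ slightly below $\beta_m$, this form is positive at large $P$ by Lemma 2. For fixed $\beta>\beta_m$, it inherits a compactly supported negative direction from the dark form. Hence $\beta_c\to\beta_m$.

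At $\beta_c$, the operator $H_1^-$ has a positive zero mode $\Phi=(A_\Phi,B_\Phi)$. We normalize it by $\ell_0(\Phi)=1$, and $\Phi_d$ likewise. Applying Lemma 2 to $\Phi-w_0$, where $w_0$ is a fixed test function with $\ell_0(w_0)=1$, gives $\|\Phi\|_*\le C$. It follows that $\Phi\to\Phi_d$ locally.

We also need a decay estimate. Let $\varrho$ vanish for $r\le R$ and equal $\sqrt r$ for $r\ge2R$. For $R$ large and $w$ supported in $r\ge R$, the bounds $L+\chi\ge c$ and $L_0\ge0$ give

$$Q_1^-(w)\ge c\|A\|^2+\tfrac12\|B/r\|^2 .$$

On the other hand, $Q_1^-(\varrho\Phi)=\|\varrho'\Phi\|^2\le\tfrac14\|\varrho\Phi/r\|^2+C$. Hence $Q_1^-(\varrho\Phi)\le C$, and Lemma 2 yields

$$
\|\varrho\Phi\|_*\le C,\qquad\text{so that}\qquad\int_1^\infty(r^2A_\Phi^2+B_\Phi^2)\,dr\le C. \tag{19}
$$

The same bound holds for $\Phi_d$, as is seen by first holding $\varrho$ constant beyond a large radius.

*The rate of convergence.* The difference $h=f-f_d$ solves $(L_d+\epsilon)h=\delta f$. Here $L_d\ge c$ is the dark operator $L$, and $\epsilon\to0$ uniformly on $r\le\rho/2$. Put $R_1=\rho^{1/3}$. Multiplying by $h\,(e^{-r/R_1}-e^{-\rho/2R_1})_+^2$ and integrating gives $\|h\|_{L^2(r<R_1)}\le C\delta R_1$.

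Now cut off $\Phi$ on $[R_1/2,R_1]$. By Eq. (19), this raises its energy from zero to at most $C/R_1$. Passing from the bright form to the dark one changes the energy by at most $C\delta R_1^{3/2}\le C/R_1$. If $\beta_c<\beta_m$, the dark form of this function at $\beta_c$ is at least $c(\beta_m-\beta_c)$. Hence $\beta_m-\beta_c\le C/R_1$. Exchanging the roles of $\Phi$ and $\Phi_d$ gives the opposite bound. Thus $|\beta_c-\beta_m|\le CP^{-1/6}$.

### C. The harmonic $s=1$

We drop the index $s$ and put $\kappa=\beta-\beta_c>0$. Decompose

$$u=xT^i+yT^o+u^\perp,\qquad v=d\,\Phi+v^\perp,$$

with $\ell_0(u^\perp)=\ell_1(u^\perp)=\ell_0(v^\perp)=0$. Lemma 2 and Eqs. (7) and (18) give

$$
Q^+(u)\ge c\|u^\perp\|_*^2-C\frac{(x-y)^2}{\rho^2},\qquad Q^-(v)\ge c\|v^\perp\|_*^2-C\kappa d^2,\qquad Q^-(\Phi)\le-c\kappa. \tag{20}
$$

So $H^-$ is invertible and has exactly one negative eigenvalue.

By Eq. (8), $(f'\mathbf 1_{r>r_M},0)$ is a negative direction of $H^+$. Since $H^+$ is positive on a subspace of codimension two, it has exactly one negative eigenvalue, and its kernel is spanned by $T$.

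Let $\Omega(u,v)=\langle Su,v\rangle$. From Eqs. (17) and (19), Lemma 1 and the bound $\|f/r\|^2\le C\ln\rho$, we obtain

$$
\begin{aligned}
&|\Omega(w_1,w_2)|\le C\rho\|w_1\|_*\|w_2\|_*,&&|\Omega(T^i,w)|\le C\sqrt{\ln\rho}\,\|w\|_*,\\
&|\Omega(w,\Phi)|\le C\sqrt\rho\,\|w\|_*,&&|\Omega(T^o,\Phi)|\le C\sqrt\rho,\qquad c\le\Omega(T^i,\Phi)\le C.
\end{aligned} \tag{21}
$$

For the last bound, Eq. (19) makes the tails uniformly small. The integral therefore converges to its dark value, whose integrand is positive.

Take $\omega_0=M\sqrt\kappa/\rho$ and consider

$$\mathcal H(u,v)=Q^+(u)+Q^-(v)+2\omega_0\Omega(u,v).$$

On the subspace $y=0$, $d=x/(\rho\sqrt\kappa)$, which has codimension two, Eqs. (20) and (21) give

$$
\begin{aligned}
\mathcal H\ge{}&c\big(\|u^\perp\|_*^2+\|v^\perp\|_*^2\big)+(cM-C)\frac{x^2}{\rho^2}\\
&-CM\Big[\sqrt{\kappa\ln\rho}\,\frac{|x|}{\rho}\|v^\perp\|_*+\rho^{-1/2}\frac{|x|}{\rho}\|u^\perp\|_*+\sqrt\kappa\,\|u^\perp\|_*\|v^\perp\|_*\Big].
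\end{aligned}
$$

Fix $M$ so that $cM-C\ge1$. If $\rho$ is large and $\kappa\ln\rho$ is below a small constant, then $\mathcal H$ is positive definite on this subspace. We now show that this implies stability.

Put $K=S(H^-)^{-1}S$, which has exactly one negative direction. For $\omega\ne0$, Eq. (4) is equivalent to

$$
H^+u=\omega^2Ku. \tag{22}
$$

By Eq. (7), $KT=(-rf/2,0)$ and $\langle KT,T\rangle=P/2>0$. Every eigenvector with $\omega\ne0$ belongs to the space

$$\mathcal X=\{u:\langle KT,u\rangle=0\}$$

of perturbations that leave the center of mass fixed. Adding a multiple of $T$ to the negative direction of $H^+$, we obtain $w\in\mathcal X$ with $Q^+(w)<0$.

Let $D=H^+-\omega_0^2K$. Completing the square gives

$$\mathcal H(u,v)=\langle Du,u\rangle+Q^-\big(v+\omega_0(H^-)^{-1}Su\big).$$

The vector $T$ is a negative direction of $D$, and it is $D$-orthogonal to $\mathcal X$. Therefore $D>0$ on $\mathcal X$. Otherwise $\mathcal H$ would be nonpositive on a three-dimensional space, which would meet the subspace of codimension two considered above.

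For an eigenvector $u$ it follows that $(\omega^2-\omega_0^2)\langle Ku,u\rangle>0$. Hence $\omega^2$ is real.

Suppose that $\omega^2<0$. Then $\langle Ku,u\rangle<0$ and $Q^+(u)>0$. Subtract from $w$ a multiple of $u$ to obtain $w_1\in\mathcal X$ with $\langle Kw_1,u\rangle=0$. By Eq. (22), $w_1$ is also $H^+$-orthogonal to $u$, so $Q^+(w_1)\le Q^+(w)<0$. Since $D>0$ on $\mathcal X$, this forces $\langle Kw_1,w_1\rangle<0$.

Thus $K$ is negative on the plane spanned by $u$ and $w_1$, which is impossible. All eigenvalues $\omega$ are therefore real, and Theorem 1(a) is proved. ∎

## V. Instability of the vortex core outside the stability strip

We use the following criterion. Let $H^-$ be invertible with at most one negative eigenvalue. *If $H^++\lambda^2K>0$ on $\mathcal X$ for some $\lambda>0$, the soliton is unstable.*

To see this, note that the bottom of the spectrum of this form on $\mathcal X$ is continuous in $\lambda$ and negative at $\lambda=0$. The essential spectrum stays above $1-\delta$. So at a smaller $\lambda>0$ there is a nonzero $u\in\mathcal X$ with $(H^++\lambda^2K)u=\mu KT$. The scalar product with $T$ gives $\mu=0$, and $\omega=i\lambda$ solves Eq. (22).

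### A. Below the strip

If $\beta<\beta_c$, then $H^->0$. The operators $H^+$ and $SH^-S=K^{-1}$ differ by a bounded potential, of norm $C_0$ say. Hence

$$H^++\lambda^2K\ge K^{-1}+\lambda^2K-C_0\ge2\lambda-C_0,$$

and the criterion applies for large $\lambda$.

### B. Above the strip

Let $\kappa$ be small and $\kappa\ln\rho$ large, and take a real $u\in\mathcal X$. The constraint $\int fAr^2dr=0$ and Lemma 1 give

$$|y|\le C\big(|x|\rho^{-2}\ln\rho+\|u^\perp\|_*\big).$$

By Eqs. (20) and (21),

$$Q^+(u)\ge c\|u^\perp\|_*^2-Cx^2/\rho^2,\qquad |\Omega(u,\Phi)|\le C\big(|x|+\sqrt\rho\,\|u^\perp\|_*\big).$$

With $v_*=(H^-)^{-1}Su$, every $v$ satisfies

$$\langle Ku,u\rangle=2\Omega(u,v)-Q^-(v)+Q^-(v-v_*).$$

Take $v=v_0+d\,\Phi$, with $d$ chosen so that $\ell_0(v-v_*)=0$. The last term is then nonnegative. Minimizing the remaining expression over $d$, and using $Q^-(\Phi)\le-c\kappa$, gives

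$$\langle Ku,u\rangle\ge2\Omega(u,v_0)-Q^-(v_0)-\frac{C}{\kappa}\big[\Omega(u,\Phi)-Q^-(v_0,\Phi)\big]^2 .$$

Choose $v_0=\vartheta x\,(h,0)$, where $h=1/r$ on $[2,\rho/4]$ and $h$ is cut off smoothly within $[1,\rho/3]$. Then

$$\Omega(u,v_0)\ge\vartheta\big(cx^2\ln\rho-C\rho|x|\,\|u^\perp\|_*\big),\qquad Q^-(v_0)\le C\vartheta^2x^2\ln\rho .$$

Equation (19) also gives $|Q^-(v_0,\Phi)|\le C\kappa|x|$. For a small fixed $\vartheta$ and $\lambda=1/\rho$, we conclude that

$$
Q^+(u)+\lambda^2\langle Ku,u\rangle\ge\Big(c-\frac{C}{\kappa\rho}\Big)\|u^\perp\|_*^2+\Big(c\ln\rho-\frac{C}{\kappa}\Big)\frac{x^2}{\rho^2}. \tag{23}
$$

This is positive definite once $\kappa\ln\rho$ exceeds a constant. The criterion applies, and the proof of Theorem 1 is complete. ∎

### C. The case $\alpha=\beta=1$

Here $L+\chi=L_0$. For $A=B=f\theta(r)$,

$$Q_1^-=2\int n\big[\theta'^2-(2m-1)\theta^2/r^2\big]r\,dr .$$

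Choose three functions $\theta$ with disjoint supports in the flat top, each varying slowly in $\ln r$. They show that $H^-$ has at least three negative eigenvalues for large $P$. The operator $H^+$ does not depend on the couplings, so it has one negative eigenvalue and kernel spanned by $T$.

On $\{v:\langle v,ST\rangle=0\}$, consider the form $H^-+\lambda^2S(H^+)^{-1}S$. At $\lambda=0$ it has at least two negative eigenvalues. For large $\lambda$ it has at most one, because the inequality of Sec. V A applies on the positive spectral subspace of $SH^+S$. Hence, for some $\lambda>0$ and $v\ne0$,

$$H^-v+\lambda^2S(H^+)^{-1}Sv=\mu ST .$$

Then $\omega=i\lambda$ and $u=\omega(H^+)^{-1}Sv+\mu T/\omega$ solve Eq. (4). This proves Theorem 3. ∎

## VI. Conclusion

We have proved that the uniform bimodal CQ medium supports stable bright solitons with zero net angular momentum and arbitrarily high charges $(m,-m)$. The results are collected in Table I.

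**Table I.** Stability of HV states. The bright solitons have large power $P$. In the first three rows, $0<\alpha<\alpha_m$ with any $m$, or $1\le\alpha<3$ with $m=1$.

| State | Couplings | Result |
|---|---|---|
| bright | $\beta<\beta_c$ | unstable |
| bright | $0<\beta-\beta_c\le c/\ln P$ | stable |
| bright | $C/\ln P\le\beta-\beta_c\le c$ | unstable |
| bright, any $m$ | $\alpha=\beta=1$ | unstable |
| dark, any $m$ | $\alpha\ge\max(0,3\beta)$ | stable |

The estimates have a simple interpretation, which the proofs do not use. For opposite charges, the joint and relative shifts of the two cores are conjugate variables. The joint shift lowers the energy of a broad ring, and for $\beta>\beta_c$ so does the relative one. The pair of cores then oscillates like a particle of negative mass, of order $-1/\kappa$, on top of a potential hill. The logarithmic inertia of a vortex in a compressible medium [14] reverses the sign of this mass when $\ln\rho\sim1/\kappa$, as in Eq. (23).

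The dark vortex has no outer edge, and hence no hill. This is why the instability of bright solitons near the cutoff does not imply the instability of their dark limit.

The stability established here is spectral, and nonlinear stability is not addressed. The constants $\alpha_m$ and $\beta_m$ have not been evaluated. Theorem 1 does not settle the linear-polarization value $\alpha=2/3$, and the windows found in Ref. [3] at $\alpha=\beta=1$ remain numerical results.
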